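\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\mf}[1]{\mathbf{#1}}

\begin{document}

\title[A universal weak cooperation condition]{A universal weak cooperation condition for least energy positive solutions of Schr\"odinger systems with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
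\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\dots,d,
\]
with $\beta_{ii}>0$ and $\beta_{ij}=\beta_{ji}\in\R$. For bounded $\Omega\subset\R^3$ and $\lambda_i\ge0$, we prove that a least energy positive solution exists whenever $\sum_{j\ne i}\beta_{ij}^+/\beta_{jj}\le\kappa$ for all $i$. Here $\kappa>0$ is an absolute constant: it does not depend on the domain, the frequencies, the number of equations or the competition. Only its numerical value can be improved. We also treat components arranged in groups, and planar domains with a logarithmic loss. The known threshold, due to Soave and Tavares, has order $d^{-4/N}$ in dimension $N$, and we show that minimization on the Nehari set cannot go beyond this order.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lin and Wei \cite{LW}, a central question on the cubic Schr\"odinger system
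\begin{equation}\label{system}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i&\text{in }\Omega,\\
u_i\in H^1_0(\Omega),
\end{cases}\qquad i=1,\dots,d,
\end{equation}
has been to decide which matrices $B=(\beta_{ij})$ allow a \emph{positive solution}, meaning that $u_i>0$ for every $i$. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. Our standing assumption is
\begin{equation}\label{basic}
\begin{gathered}
\Omega\subset\R^N\text{ is a bounded domain},\quad N\in\{2,3\},\\
\lambda_i>-\mu_1(\Omega),\qquad\beta_{ii}>0,\qquad\beta_{ij}=\beta_{ji}\in\R,
\end{gathered}
\end{equation}
where $\mu_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$. The solutions $\mf u=(u_1,\dots,u_d)$ are the critical points of
\[
J(\mf u):=\frac12\sum_{i=1}^d\|u_i\|_i^2-\frac14\sum_{i,j=1}^d\int\beta_{ij}u_i^2u_j^2,\qquad\|u\|_i^2:=\int(|\nabla u|^2+\lambda_iu^2).
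\]
Integrals are over $\Omega$ unless indicated, and $|\cdot|_p$ is the $L^p$ norm. A \emph{least energy positive solution} is a positive solution which minimizes $J$ among all positive solutions.

Such a solution is known to exist for arbitrary competition, provided that the cooperation is weak enough. In this paper we determine, up to an absolute constant when $N=3$, how weak it has to be.

\subsection{Known results}\label{sub:known}
Following \cite{So,ST}, split $\{1,\dots,d\}$ into nonempty groups $I_1,\dots,I_m$. Write $\mf u_h=(u_i)_{i\in I_h}$ and $\|\mf u_h\|^2=\sum_{i\in I_h}\|u_i\|_i^2$, and set
\[
\Ncal:=\Big\{\mf u:\ \mf u_h\ne0\ \text{ and }\sum_{i\in I_h}\partial_iJ(\mf u)u_i=0\ \text{ for all }h\Big\},\qquad c:=\inf_\Ncal J.
\]
The main theorem of Soave and Tavares \cite[Theorem 1.2]{ST} provides $K>0$ such that $c$ is achieved by a nonnegative solution if $\beta_{ij}\ge0$ inside the groups and $\beta_{ij}<K$ between different groups. For $m=d$ this solution is a least energy positive solution. The constant $K$ is the square of a Sobolev constant divided by an upper bound for the energy of the \emph{whole} system. It therefore has the following features, which we describe for $m=d$.
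\begin{itemize}
\item It involves $\Omega$, and it tends to $0$ if one frequency $\lambda_i$ tends to $+\infty$ while the others stay fixed.
\item For fixed $\Omega$, $\lambda_i=\lambda\ge0$ and $\beta_{ii}=1$, it has order $d^{-4/N}$. This is so even if each component cooperates with just one other.
\end{itemize}

Later work extended this theorem to critical exponents \cite{TY,TYZ,LYZ}, to other powers when the groups compete \cite{CP}, and to the non-radial problem in $\R^N$ \cite{WW}. Where weak cooperation between groups is allowed in these papers, the threshold again depends on the data. Very large cooperation is studied in \cite{SW,BSW}, and recent results for purely cooperative matrices can be found in \cite{BHW}. For $d=2$ much more is known, see \cite{AC,Si,CZ}. In particular, Bartsch, Zhong and Zou \cite{BZZ} found $\tau_0>0$ such that two cooperating equations in $\R^3$ have a positive solution for all frequencies if $\beta_{12}\le\tau_0\min\{\beta_{11},\beta_{22}\}$. We know of no result of this kind for mixed couplings, for general domains, or uniformly in $d$.

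\subsection{Main results: existence}
Define
\[
\theta:=\min\Big\{1,\ 1+\frac{\min_i\lambda_i}{\mu_1(\Omega)}\Big\}\in(0,1],\qquad\text{so that}\qquad\|\phi\|_i^2\ge\theta|\nabla\phi|_2^2.
\]
Thus $\theta=1$ if all the $\lambda_i$ are nonnegative. We measure the self-attraction of a group, and the cooperation between two groups $h\neq k$, by
\[
b_h:=\min\Big\{\sum_{i,j\in I_h}\beta_{ij}x_ix_j:\ x_i\ge0,\ \sum_{i\in I_h}x_i=1\Big\},\qquad p_{hk}:=\max_{(i,j)\in I_h\times I_k}\beta_{ij}^+.
\]
We always assume
\begin{equation}\label{copos}
b_h>0\qquad\text{for }h=1,\dots,m,
\end{equation}
a condition which also appears in \cite{TYZ}. It holds if $\beta_{ij}\ge0$ inside the groups, since then $1/b_h\le\sum_{i\in I_h}1/\beta_{ii}$. Finally, let
\[
\Gamma(B):=\max_{h}\sum_{k\ne h}\frac{p_{hk}}{b_k}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Assume \eqref{basic} and \eqref{copos}, with $N=3$, and
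\[
\Gamma(B)\le\gamma_3:=\kappa\,\theta^2.
\]
Then \eqref{system} has a nonnegative solution $\mf u\in\Ncal$ which is a local minimizer of $J|_\Ncal$. Moreover, $J$ attains its minimum on the set of nonnegative solutions with $\mf u_h\ne0$ for all $h$.
\end{theorem}

In the setting of \cite{ST}, the hypothesis holds if $\beta_{ij}\le\kappa\theta^2(\sum_{l=1}^d1/\beta_{ll})^{-1}$ between different groups. Taking $m=d$ and using the strong maximum principle, we obtain the result stated in the abstract.

\begin{corollary}\label{cor:main}
Assume \eqref{basic}, with $N=3$ and $\lambda_i\ge0$. If
\[
\sum_{j\ne i}\frac{\beta_{ij}^+}{\beta_{jj}}\le\kappa\qquad\text{for every }i,
\]
then \eqref{system} has a least energy positive solution.
\end{corollary}

For instance, let $\beta_{ii}=1$. Then $\beta_{ij}\le\kappa/(d-1)$ is sufficient, in every bounded domain and for all $\lambda_i\geq0$. If each component cooperates with at most $n$ others, then $\beta_{ij}\le\kappa/n$ is sufficient, however large $d$ is.

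In the plane there is no universal constant, as we show below. Still, the order $d^{-2}$ of \cite{ST} can be replaced by $d^{-1}(\log d)^{-4}$. Put
\[
\underline b:=\min_hb_h,\qquad\overline b:=\max_h\max_{i,j\in I_h}\beta_{ij}.
\]

\begin{theorem}\label{thm:plane}
Assume \eqref{basic} and \eqref{copos}, with $N=2$ and $-\mu_1(\Omega)<\underline\lambda\le\lambda_i\le\overline\lambda$. There is $\kappa'=\kappa'(\Omega,\underline\lambda,\overline\lambda)>0$ such that the conclusions of Theorem \ref{thm:main} hold if
\[
\Gamma(B)\le\gamma_2:=\frac{\kappa'}{\log^4(1+m\overline b/\underline b)}.
\]
\end{theorem}

When $m<d$, some components of a nontrivial group may vanish. The next statement excludes this.

\begin{theorem}\label{thm:groups}
Under the assumptions of Theorem \ref{thm:main} or \ref{thm:plane}, suppose that every group with $|I_h|\ge2$ satisfies:
\begin{itemize}
\item[($i$)] $\lambda_i$ is the same for all $i\in I_h$;
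\item[($ii$)] $\beta_{ij}=\beta_h>\max_{l\in I_h}\beta_{ll}$ for all $i\ne j$ in $I_h$;
\item[($iii$)] with $\delta_h:=1-\max_{l\in I_h}\beta_{ll}/\beta_h$,
\[
\omega_h:=\sum_{k\ne h}\frac1{b_k}\max_{i,l\in I_h,\ j\in I_k}|\beta_{ij}-\beta_{lj}|\le\frac{\gamma_N\delta_h}{|I_h|}.
\]
\end{itemize}
Then \eqref{system} has a least energy positive solution.
\end{theorem}

In \cite[Theorems 1.4 and 1.5]{ST} the couplings between groups are either all equal or all small. Condition ($iii$) only restricts their oscillation. A condition of this type, for competing groups and with a constant depending on $\Omega$, $\lambda_i$ and $m$, was given by Clapp and Pistoia \cite{CP}.

\subsection{Main results: non existence}
First, we show that the sum in Corollary \ref{cor:main} cannot be allowed to be large, and that the corollary is false for $N=2$.

\begin{theorem}\label{thm:nonex}
Let $\Omega$ be the unit ball of $\R^N$. System \eqref{system} has no positive solution in either of the following cases:
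\begin{itemize}
\item[($a$)] $N=3$, all $\lambda_i=0$, $0\le\beta_{1j}\le\beta_{11}/2$ for $j\ge2$, $\beta_{ij}=0$ for $2\le i<j$, and
\[
\sum_{j\ge2}\frac{\beta_{1j}}{\beta_{jj}}\ge32\pi^2;
\]
\item[($b$)] $N=d=2$, $\beta_{11}=\beta_{22}=1$, $\beta_{12}=\beta\in(0,1)$, $\lambda_1=0$ and $\lambda_2>e^{8/\beta}$.
\end{itemize}
\end{theorem}

In particular, for $N=3$ and $\beta_{ii}=1$, the best bound on the individual couplings which ensures existence for all $\Omega$ and all $\lambda_i\ge0$ has order exactly $1/d$.

Second, ``local'' cannot be replaced by ``global'' in Theorems \ref{thm:main} and \ref{thm:plane}.

\begin{theorem}\label{thm:nehari}
Assume \eqref{basic}, with $\lambda_i=\lambda$ for all $i$, and let $m=d$. There is $C_*=C_*(\Omega,\lambda)$ such that, if $C_*d^{-4/N}\le\beta\le1/2$ and
\[
\beta_{ii}=1,\qquad\beta_{12}=2\beta-1,\qquad\beta_{ij}=\beta\quad(i\le2<j),\qquad\beta_{ij}=-(d-2)\quad(2<i<j),
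\]
then $c$ is not achieved.
\end{theorem}

Hence the order $d^{-4/N}$ is optimal for the statement proved in \cite{ST}. On the other hand, for $\beta=C_*d^{-4/N}$ these matrices have $\Gamma(B)\le C_*d^{1-4/N}$, so for large $d$ our theorems give a least energy positive solution. Its energy is strictly larger than $c$.

\begin{remark}
The constant $\kappa$ is computable but small, and we have not optimized it. For a given system with few equations, the constant of \cite{ST} may be numerically better. We do not know whether the logarithm in Theorem \ref{thm:plane} is necessary; it involves $\overline b$, whereas the constant of \cite{ST} does not. Our proof uses non-radial variations, so it does not cover the radial problem in $\R^N$ with mixed couplings, which \cite{ST} also treats. For cooperative systems in $\R^3$, see Remark \ref{rem:space}.
\end{remark}

\subsection{Structure of the paper}
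Theorems \ref{thm:main} and \ref{thm:plane} are proved in Section \ref{sec:nonneg}, except for the least energy assertion. We replace the cooperation between groups by external potentials ranging in a convex set, and minimize jointly over the potentials and over a Nehari set. The main step is a scale invariant estimate for each single group of the minimizer. It comes from the second variation, and it shows that the constraint on the potentials is inactive. In Section \ref{sec:least} we obtain least energy solutions from the analyticity of $J$, and prove Theorem \ref{thm:groups}. Section \ref{sec:nonex} contains the proofs of Theorems \ref{thm:nonex} and \ref{thm:nehari}.

\section{Existence of nonnegative local minimizers}\label{sec:nonneg}

Functions on $\Omega$ are extended by zero to $\R^N$.

\subsection{Weighted inequalities}
For $\eps>0$, let $H_\eps$ be the smallest number in $[1,\infty)$ such that
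\begin{equation}\label{hardy}
\int\frac{\phi^2}{\eps^2+|x-y|^2}\,dx\le H_\eps|\nabla\phi|_2^2\qquad\text{for all }\phi\in H^1_0(\Omega),\ y\in\R^N.
\end{equation}
In this subsection $C$, $C_0$ and $C_1$ are absolute constants.

\begin{lemma}\label{lem:hardy}
If $N=3$, then $H_\eps\le4$. If $N=2$, then $H_\eps\le C\big(2+\log(1+|\Omega|/\eps^2)\big)^2$.
\end{lemma}
\begin{proof}
The first claim is Hardy's inequality. If $N=2$ and $q\ge2$, then $|\phi|_{2q}^2\le Cq|\Omega|^{1/q}|\nabla\phi|_2^2$ by \cite[Lemmas 7.12 and 7.14]{GT}. The norm of the weight in $L^{q'}(\R^2)$ is $(\pi(q-1))^{1/q'}\eps^{-2/q}$. By H\"older's inequality, the left hand side of \eqref{hardy} is at most $Cq^2(|\Omega|/\eps^2)^{1/q}|\nabla\phi|_2^2$. Take $q=2+\log(1+|\Omega|/\eps^2)$.
\end{proof}

We say that two nonnegative functions $\nu,w\in L^1(\Omega)$ form a \emph{Poincar\'e pair} $(\nu,w)$ if
\[
\inf_{a\in\R}\int\nu\,(\eta-a)^2\le\int w|\nabla\eta|^2\qquad\text{for every Lipschitz }\eta:\R^N\to\R.
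\]
The next lemma is the centre of mass argument of spectral geometry, see Weinberger \cite{We} and Hersch \cite{He}.

\begin{lemma}\label{lem:centre}
Let $(\nu,w)$ be a Poincar\'e pair, and let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, with $\psi(0)=0$ and $\psi(+\infty)=1$. There is $y\in\R^N$ such that, with $r=|x-y|$,
\[
\int\nu\,\psi(r)^2\le\int w\Big(\psi'(r)^2+(N-1)\frac{\psi(r)^2}{r^2}\Big).
\]
\end{lemma}
\begin{proof}
We may assume $\nu\not\equiv0$. Let $\Psi$ be a primitive of $\psi$. The function $y\mapsto\int\nu(x)\Psi(|x-y|)\,dx$ is $C^1$ and coercive. At a minimum point $y$, the Lipschitz functions $\eta_n=\psi(r)(x_n-y_n)/r$, $n=1,\dots,N$, satisfy $\int\nu\eta_n=0$. Hence $\int\nu\eta_n^2\le\int w|\nabla\eta_n|^2$, and we sum over $n$.
\end{proof}

\begin{lemma}\label{lem:form}
There is $C_1\ge1$ with the following property. If $0\le f\in L^2(\Omega)$, $(f^2,f)$ is a Poincar\'e pair and $\eps^{4-N}\int f^2\le1$, then
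\[
\int f\phi^2\le C_1H_\eps|\nabla\phi|_2^2\qquad\text{for all }\phi\in H^1_0(\Omega).
\]
\end{lemma}
\begin{proof}
Assume $f\not\equiv0$. Given $R>0$, the function $\psi(r)=\min\{r^2/R^2,1\}$ satisfies
\[
\psi'^2+(N-1)\psi^2/r^2\le6\psi\max\{r,R\}^{-2}.
\]
Lemma \ref{lem:centre} gives a centre $y_R$ for which $\int f^2\psi^2\le6\int f\psi\max\{r,R\}^{-2}$. By the Cauchy--Schwarz inequality, and since $N<4$,
\begin{equation}\label{tail0}
\int_{\R^N\setminus B_R(y_R)}f^2\le\int f^2\psi^2\le36\int_{\R^N}\max\{|x|,R\}^{-4}\,dx\le C_0R^{N-4}.
\end{equation}

To make the centre independent of $R$, define $R_0$ by $3C_0R_0^{N-4}=\int f^2$ and set $y=y_{R_0}$. If $R\ge R_0$, each of the balls $B_R(y_R)$ and $B_{R_0}(y)$ carries at least two thirds of $\int f^2$. So they intersect, and $B_R(y_R)\subset B_{3R}(y)$. If $R<R_0$, then $\int f^2\le3C_0R^{N-4}$. In both cases, using \eqref{tail0} in the first,
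\begin{equation}\label{tail}
\int_{\R^N\setminus B_{3R}(y)}f^2\le3C_0R^{N-4}.
\end{equation}

Let $r_n=2^n\eps$, $D_0=B_{\eps}(y)$, and $D_n=B_{r_n}(y)\setminus B_{r_{n-1}}(y)$ for $n\ge1$. We have $\|f\|_{L^2(D_n)}\le Cr_n^{N/2-2}$, by assumption if $n=0$ and by \eqref{tail} if $n\geq1$. The Sobolev inequality on a fixed ball or annulus gives, after scaling,
\[
\|\phi\|_{L^4(D_n)}^2\le Cr_n^{2-N/2}\int_{D_n}\big(|\nabla\phi|^2+r_n^{-2}\phi^2\big).
\]
Since $\eps^2+|x-y|^2\le2r_n^2$ in $D_n$, we obtain
\[
\int_{D_n}f\phi^2\le C\int_{D_n}\Big(|\nabla\phi|^2+\frac{\phi^2}{\eps^2+|x-y|^2}\Big).
\]
Summing over $n$ and using \eqref{hardy} completes the proof.
\end{proof}

\subsection{An auxiliary minimization problem}
We first fix the constants. Choose indices $i_h\in I_h$ and nonzero functions $\phi_1,\dots,\phi_m\in C_c^\infty(\Omega)$ with disjoint supports, and set
\[
\bar C:=\frac1{2\underline b}\sum_{h=1}^m\frac{\|\phi_h\|_{i_h}^4}{|\phi_h|_4^4},\qquad T:=\frac{8\,\overline b\,\bar C}{\theta}.
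\]
Let $C_\Omega$ be such that $|\phi|_4^4+|\phi|_6^4\le C_\Omega|\nabla\phi|_2^4$ in $H^1_0(\Omega)$. Choose $\eps>0$ with
\begin{equation}\label{eps}
C_\Omega T^2\eps^{4-N}\le1,\qquad2C_\Omega T\eps^{N/3}\le1,
\end{equation}
and define
\begin{equation}\label{constants}
H:=H_\eps,\qquad A:=\frac{90\,C_1H^2}{\theta},\qquad\gamma:=\frac{\theta}{6A}=\frac{\theta^2}{540\,C_1H^2}.
\end{equation}
The energy bound $\bar C$ affects $\gamma$ only through $H_\eps$, which is at most $4$ when $N=3$.

We write $\rho(\mf u)=(\rho_1,\dots,\rho_m)$, where $\rho_h=\sum_{i\in I_h}u_i^2$. The goal of this section is the following result.

\begin{proposition}\label{prop:main}
If $\Gamma(B)\le\gamma$, then \eqref{system} has a nonnegative solution $\mf u\in\Ncal$ which is a local minimizer of $J|_\Ncal$. It satisfies $\sum_h\|\mf u_h\|^2\le8\bar C$ and, for all $h$ and all $\phi\in H^1_0(\Omega)$:
\begin{itemize}
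\item[($a$)] $b_h\int\rho_h\phi^2\le\frac A2|\nabla\phi|_2^2$;
\item[($b$)] $\|\mf u_h\|^2\le2\sum_{i,j\in I_h}\int\beta_{ij}u_i^2u_j^2$;
\item[($c$)] if $u_l\equiv0$, then $\sum_{j}\int\beta_{lj}u_j^2\phi^2\le\|\phi\|_l^2$.
\end{itemize}
\end{proposition}

Assume from now on that $\Gamma(B)\le\gamma$. We complete the numbers $p_{hk}$ to a symmetric $m\times m$ matrix $P$ by setting $p_{hh}:=2\gamma b_h$. This matrix is positive definite, because for $\xi\in\R^m$
\[
\sum_{h\ne k}p_{hk}|\xi_h\xi_k|\le\frac12\sum_{h\ne k}p_{hk}\Big(\frac{b_h}{b_k}\xi_h^2+\frac{b_k}{b_h}\xi_k^2\Big)\le\gamma\sum_hb_h\xi_h^2.
\]
After subtracting $P$ from the couplings, different groups compete. Namely, the functions
\[
F_h:=\sum_{i,j\in I_h}(\beta_{ij}-p_{hh})u_i^2u_j^2,\qquad G_{hk}:=\sum_{(i,j)\in I_h\times I_k}(p_{hk}-\beta_{ij})u_i^2u_j^2\quad(h\ne k)
\]
satisfy
\begin{equation}\label{FG}
\tfrac12b_h\rho_h^2\le F_h\le\overline b\rho_h^2,\qquad G_{hk}=G_{kh}\ge0.
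\end{equation}
Let $g_{hk}:=\int G_{hk}$, and let $M=M(\mf u)$ be the symmetric matrix with $M_{hh}=\int F_h$ and $M_{hk}=-g_{hk}$ for $h\ne k$. With $\mf1=(1,\dots,1)$, we have
\begin{equation}\label{Mform}
M\xi\cdot\xi=\sum_h(M\mf1)_h\xi_h^2+\sum_{h<k}g_{hk}(\xi_h-\xi_k)^2.
\end{equation}
In particular, $M$ is positive definite if $M\mf1$ has positive entries. This is the diagonal dominance used in \cite{So,ST}.

The subtracted term is a convex function of $\rho$. We linearize it by means of an extra variable $\sigma$, in the spirit of Toland's duality \cite{To}, and we restrict $\sigma$ to the closed convex set
\[
\Ccal:=\Big\{\sigma\in L^2(\Omega;\R^m):\ \sigma_h\ge0,\ \ b_h\int\sigma_h\phi^2\le A|\nabla\phi|_2^2\ \text{ for all }h\text{ and }\phi\in H^1_0(\Omega)\Big\}.
\]
If $\sigma\in\Ccal$, then $0\le\int(P\sigma)_h\phi^2\le3\gamma A|\nabla\phi|_2^2=\frac\theta2|\nabla\phi|_2^2$. Therefore
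\begin{equation}\label{q}
q_h(\sigma,\mf u):=\|\mf u_h\|^2-\int(P\sigma)_h\rho_h\qquad\text{satisfies}\qquad\tfrac12\|\mf u_h\|^2\le q_h(\sigma,\mf u)\le\|\mf u_h\|^2.
\end{equation}
With $q=(q_1,\dots,q_m)$, define
\begin{equation}\label{E}
\begin{split}
E(\sigma,\mf u)&:=\frac12q(\sigma,\mf u)\cdot\mf1-\frac14M(\mf u)\mf1\cdot\mf1+\frac14\int P\sigma\cdot\sigma\\
&\phantom{:}=J(\mf u)+\frac14\int P(\sigma-\rho(\mf u))\cdot(\sigma-\rho(\mf u))
\end{split}
\end{equation}
and
\[
\Mcal:=\big\{(\sigma,\mf u)\in\Ccal\times H^1_0(\Omega;\R^d):\ \mf u_h\ne0\text{ for all }h,\ \ q(\sigma,\mf u)=M(\mf u)\mf1\big\}.
\]
Then
\begin{equation}\label{EonM}
4E(\sigma,\mf u)=q(\sigma,\mf u)\cdot\mf1+\int P\sigma\cdot\sigma\qquad\text{on }\Mcal.
\end{equation}
For $t\in(0,\infty)^m$ we write $\sqrt t\,\mf u=(\sqrt{t_1}\mf u_1,\dots,\sqrt{t_m}\mf u_m)$. If $\sigma\in\Ccal$ and all the $\mf u_h$ are nonzero, then $(\sigma,\sqrt t\,\mf u)\in\Mcal$ if and only if $M(\mf u)t=q(\sigma,\mf u)$.

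\begin{lemma}\label{lem:min}
The infimum of $E$ on $\Mcal$ is achieved at a pair $(\sigma,\mf u)$ with $\mf u$ nonnegative and $\sum_h\|\mf u_h\|^2\le8\bar C$.
\end{lemma}
\begin{proof}
Take $\sigma=0$, let $u_{i_h}$ be a suitable multiple of $\phi_h$, and let the other components vanish. Since $\beta_{i_hi_h}-p_{hh}\ge\underline b/2$, this gives a point of $\Mcal$ with $E\le\bar C$.

By \eqref{q} and \eqref{EonM}, a minimizing sequence $(\sigma^n,\mf u^n)$ is bounded in $L^2\times H^1_0$. We can take $\mf u^n$ nonnegative. Along a subsequence, $\sigma^n\rightharpoonup\sigma\in\Ccal$ in $L^2$, and $\mf u^n\to\mf u$ weakly in $H^1_0$ and strongly in $L^4$. The inequalities
\[
\tfrac12\|\mf u_h^n\|^2\le q_h(\sigma^n,\mf u^n)\le M(\mf u^n)_{hh}\le C\|\mf u^n_h\|^4,
\]
with $C$ independent of $n$, show that $M(\mf u^n)_{hh}$ stays away from zero. Hence $\mf u_h\ne0$ for all $h$.

Write $M=M(\mf u)$ and $q=q(\sigma,\mf u)$. By lower semicontinuity, $0<q_h\le(M\mf1)_h$, so $M$ is invertible by \eqref{Mform}. Let $t=M^{-1}q$. If $t_h$ is the smallest entry of $t$, then $0<(Mt)_h\le t_h(M\mf1)_h$. Thus $t\in(0,\infty)^m$ and $(\sigma,\sqrt t\,\mf u)\in\Mcal$. Moreover,
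\[
q(\sigma,\sqrt t\,\mf u)\cdot\mf1=t\cdot q\le t\cdot M\mf1=q\cdot\mf1\le\liminf_n q(\sigma^n,\mf u^n)\cdot\mf1.
\]
The last term of \eqref{EonM} is weakly lower semicontinuous, so $(\sigma,\sqrt t\,\mf u)$ is a minimizer. The bound on the norm follows from \eqref{q} and \eqref{EonM}.
\end{proof}

We fix such a minimizer $(\sigma,\mf u)$. Unless other arguments are shown, $\rho$, $q$, $F_h$, $G_{hk}$, $g_{hk}$ and $M$ are evaluated at it.

For $(\sigma',\mf v)$ near $(\sigma,\mf u)$, the vector $t(\sigma',\mf v):=M(\mf v)^{-1}q(\sigma',\mf v)$ is a smooth function of its arguments, and $t(\sigma,\mf u)=\mf1$. Hence
\[
(\sigma',\mf v)\mapsto E\big(\sigma',\sqrt{t(\sigma',\mf v)}\,\mf v\big)
\]
has a local minimum in $\Ccal\times H^1_0(\Omega;\R^d)$ at $(\sigma,\mf u)$. Its differential there equals that of $E$, because the gradient of $t\mapsto E(\sigma,\sqrt t\,\mf u)$ at $\mf1$ is $\frac12(q-M\mf1)=0$. Consequently
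\begin{equation}\label{first}
\partial_{\mf u}E(\sigma,\mf u)=0,\qquad\int P(\sigma-\rho)\cdot(\sigma'-\sigma)\ge0\quad\text{for all }\sigma'\in\Ccal.
\end{equation}
Now keep $\sigma'=\sigma$, take $\mf v=\mf u+s\mf w$, and differentiate twice at $s=0$. Using $\partial_{\mf u}E(\sigma,\mf u)=0$, we get
\begin{equation}\label{second}
\partial^2_{\mf u}E(\sigma,\mf u)[\mf z,\mf z]\ge0,\qquad\text{where }\ \mf z_k=\mf w_k+\xi_k\mf u_k,\quad\xi=\frac12\frac{d}{ds}\Big|_{s=0}t(\sigma,\mf u+s\mf w).
\end{equation}

\subsection{Uniform estimates for a single group}
Let $\zeta$ be Lipschitz. We test $\partial_{\mf u}E(\sigma,\mf u)=0$ with $\zeta^2\mf u_h$ in the $h$-th group and with $0$ in the others. Since $\nabla u_i\cdot\nabla(\zeta^2u_i)=|\nabla(\zeta u_i)|^2-u_i^2|\nabla\zeta|^2$, this gives
\begin{equation}\label{identity}
q_h(\sigma,\zeta\mf u)+\sum_{k\ne h}\int G_{hk}\zeta^2=\int\rho_h|\nabla\zeta|^2+\int F_h\zeta^2.
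\end{equation}

\begin{lemma}\label{lem:stab}
For every $h$ and every Lipschitz $\eta$ there is $\xi\in\R^m$ such that, with $\zeta=\eta+\xi_h$,
\begin{equation}\label{stab}
q_h(\sigma,\zeta\mf u)+\sum_{k\ne h}\Big(\int G_{hk}(\zeta-\xi_k)^2+q_k\xi_k^2\Big)\le\frac32\int\rho_h|\nabla\eta|^2.
\end{equation}
\end{lemma}
\begin{proof}
If $\mf z_k=\zeta_k\mf u_k$ with Lipschitz functions $\zeta_k$, direct differentiation gives
\begin{multline*}
\partial^2_{\mf u}E(\sigma,\mf u)[\mf z,\mf z]=\sum_k\Big[q_k(\sigma,\zeta_k\mf u)-\int\Big(F_k-\sum_{l\ne k}G_{kl}\Big)\zeta_k^2\Big]\\
-2\sum_k\int F_k\zeta_k^2+2\sum_k\sum_{l\ne k}\int G_{kl}\zeta_k\zeta_l.
\end{multline*}
By \eqref{identity}, the square bracket equals $\int\rho_k|\nabla\zeta_k|^2$.

Apply \eqref{second} with $\mf w_h=\eta\mf u_h$ and $\mf w_k=0$ for $k\ne h$. Then $\zeta_h=\zeta$, and $\zeta_k=\xi_k$ is constant for $k\neq h$. Denoting by $\xi'$ the vector $\xi$ with its $h$-th entry replaced by $0$, we find
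\[
\int F_h\zeta^2-2\sum_{k\ne h}\xi_k\int G_{hk}\zeta+M\xi'\cdot\xi'\le\frac12\int\rho_h|\nabla\eta|^2.
\]
By \eqref{Mform} and $M\mf1=q$, we have $M\xi'\cdot\xi'\ge\sum_{k\ne h}(q_k+g_{hk})\xi_k^2$. Completing the squares,
\[
\int\Big(F_h-\sum_{k\ne h}G_{hk}\Big)\zeta^2+\sum_{k\ne h}\Big(\int G_{hk}(\zeta-\xi_k)^2+q_k\xi_k^2\Big)\le\frac12\int\rho_h|\nabla\eta|^2.
\]
By \eqref{identity}, the first integral equals $q_h(\sigma,\zeta\mf u)-\int\rho_h|\nabla\eta|^2$.
\end{proof}

Every term on the left of \eqref{stab} is nonnegative. We use this inequality twice. First, it bounds the interaction of two groups by the energy of either one, however strongly they compete.

\begin{lemma}\label{lem:pair}
Let $L:=14H/\theta$. Then $g_{hk}\le L\min\{q_h,q_k\}$ for all $h\ne k$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove $g_{hk}\le Lq_h$. Lemma \ref{lem:min} and the definition of $C_\Omega$, applied to $\phi=\sqrt{\rho_h}$, give
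\begin{equation}\label{crude}
\overline b\,|\nabla\mf u_h|_2^2\le T,\qquad|\rho_h|_2^2+|\rho_h|_3^2\le C_\Omega|\nabla\mf u_h|_2^4.
\end{equation}
By \eqref{stab}, $(G_{hk},\frac32\rho_h)$ is a Poincar\'e pair. Apply Lemma \ref{lem:centre} with $\psi(r)=r/\sqrt{\eps^2+r^2}$. Both $\psi'^2$ and $\psi^2/r^2$ are at most $(\eps^2+r^2)^{-1}$. Thus, for some $y$ and with $r=|x-y|$,
\[
\int G_{hk}\frac{r^2}{\eps^2+r^2}\le\frac92\int\frac{\rho_h}{\eps^2+r^2}\le\frac92H|\nabla\mf u_h|_2^2.
\]
Next, use \eqref{identity} with $\zeta=\eps/\sqrt{\eps^2+r^2}$. Here $|\nabla\zeta|^2\le(\eps^2+r^2)^{-1}$ and $|\zeta^2|_3\le2\eps^{N/3}$. By \eqref{FG}, H\"older's inequality, \eqref{crude} and \eqref{eps},
\[
\int G_{hk}\frac{\eps^2}{\eps^2+r^2}\le H|\nabla\mf u_h|_2^2+2\eps^{N/3}\,\overline b\,|\rho_h|_3^2\le(H+1)|\nabla\mf u_h|_2^2.
\]
Adding the two estimates and recalling \eqref{q}, we conclude that $g_{hk}\le7H|\nabla\mf u_h|_2^2\le Lq_h$.
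\end{proof}

This bound allows us to eliminate the constants $\xi_k$, $k\neq h$, from \eqref{stab} one at a time, so that no factor depending on $m$ appears.

\begin{lemma}\label{lem:key}
For all $h$ and all $\phi\in H^1_0(\Omega)$, we have $b_h\int\rho_h\phi^2\le\frac A2|\nabla\phi|_2^2$.
\end{lemma}
\begin{proof}
Let $\eta,\xi,\zeta$ be as in Lemma \ref{lem:stab}. From $\zeta^2\le(1+L)(\zeta-\xi_k)^2+(1+1/L)\xi_k^2$ and $g_{hk}\le Lq_k$ we get
\[
\int G_{hk}\zeta^2\le(1+L)\Big(\int G_{hk}(\zeta-\xi_k)^2+q_k\xi_k^2\Big).
\]
Combining this with \eqref{FG}, \eqref{identity} and \eqref{stab},
\[
\frac{b_h}2\int\rho_h^2\zeta^2\le\int F_h\zeta^2\le q_h(\sigma,\zeta\mf u)+\sum_{k\ne h}\int G_{hk}\zeta^2\le\frac32(1+L)\int\rho_h|\nabla\eta|^2.
\]
Since $1+L\le15H/\theta$, it follows that $(f^2,f)$ is a Poincar\'e pair for $f:=\theta b_h\rho_h/(45H)$. Also $f\le\overline b\rho_h$, so $\int f^2\le C_\Omega T^2\le\eps^{N-4}$ by \eqref{crude} and \eqref{eps}. Lemma \ref{lem:form} yields
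\[
b_h\int\rho_h\phi^2\le\frac{45\,C_1H^2}{\theta}|\nabla\phi|_2^2=\frac A2|\nabla\phi|_2^2.\qedhere
\]
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Lemma \ref{lem:key} is ($a$), and it shows that $\rho\in\Ccal$. We may therefore take $\sigma'=\rho$ in \eqref{first}. As $P$ is positive definite, this forces $\sigma=\rho$. By \eqref{E}, $J'(\mf u)=\partial_{\mf u}E(\sigma,\mf u)=0$. So $\mf u$ solves \eqref{system} and belongs to $\Ncal$.

If $\mf v\in\Ncal$ is close enough to $\mf u$ in $H^1_0$, then $\rho(\mf v)\in\Ccal$, by ($a$) and the H\"older and Sobolev inequalities. The equations defining $\Ncal$ then say that $(\rho(\mf v),\mf v)\in\Mcal$. Hence
\[
J(\mf v)=E(\rho(\mf v),\mf v)\ge E(\sigma,\mf u)=J(\mf u),
\]
and $\mf u$ is a local minimizer. Property ($b$) follows from $\frac12\|\mf u_h\|^2\le q_h\le\int F_h$.

Finally, let $u_l\equiv0$, and take $w_l=\phi$ and $w_i=0$ for $i\ne l$. The function $s\mapsto t(\sigma,\mf u+s\mf w)$ is even, so $\xi=0$ in \eqref{second}. Moreover, $E(\sigma,\mf u+s\mf w)=J(\mf u+s\mf w)+O(s^4)$ by \eqref{E}. Thus $J''(\mf u)[\mf w,\mf w]\ge0$, which is ($c$).
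\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:plane}, first assertion]
It suffices to choose $\kappa$ and $\kappa'$ so that $\gamma_N\le\gamma$. If $N=3$, then $H\le4$, and by \eqref{constants} we can take $\kappa=1/(8640\,C_1)$.

Let $N=2$, and let constants depend only on $\Omega$, $\underline\lambda$ and $\overline\lambda$. Take as $\phi_h$ rescaled copies of one bump function, supported in disjoint discs of radius comparable to $m^{-1/2}$. Then $\|\phi_h\|_{i_h}^4/|\phi_h|_4^4\le Cm$. Hence $T\le CX^2$, where $X:=m\overline b/\underline b\ge1$. Thus \eqref{eps} holds for $\eps=\eps_0X^{-3}$, with a small constant $\eps_0$. Lemma \ref{lem:hardy} gives $H\le C\log^2(1+X)$, and so $\gamma\ge\kappa'/\log^4(1+X)$ for a suitable $\kappa'>0$.
\end{proof}

\section{Existence of least energy positive solutions}\label{sec:least}

The set of positive solutions need not be closed, and by Theorem \ref{thm:nehari} we cannot rely on the level $c$. We use instead an instance of the Morse--Sard theorem for analytic functionals, which goes back to Fu\v c\'\i k, Ne\v cas, Sou\v cek and Sou\v cek \cite{FNSS}. We include the short proof.

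\begin{lemma}\label{lem:sard}
For every $a\in\R$, the functional $J$ has finitely many critical values in $(-\infty,a]$. Consequently, $J$ attains its minimum on every nonempty set of solutions of \eqref{system}.
\end{lemma}
\begin{proof}
Suppose that $\mf u^n$ are critical points with distinct values $J(\mf u^n)\le a$. They are bounded, since $4J(\mf u^n)=\sum_i\|u_i^n\|_i^2$. The gradient of $J$ is a compact perturbation of the identity, so a subsequence converges strongly to a critical point $\mf u$.

The operator $J''(\mf u)$ is self-adjoint and Fredholm. Let $Z$ be its kernel and $\Pi$ the orthogonal projection onto $Z^\perp$. Since $J$ is a continuous polynomial, the analytic implicit function theorem applies. It shows that the solutions of $\Pi\nabla J=0$ near $\mf u$ are the points $\mf u+z+\chi(z)$, with $z\in Z$ small, where $\chi$ is analytic with values in $Z^\perp$ and $\chi(0)=0$.

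For large $n$ we thus have $\mf u^n=\mf u+z_n+\chi(z_n)$, where $z_n\to0$ are critical points of the analytic function $j(z)=J(\mf u+z+\chi(z))$ of finitely many variables. The \L ojasiewicz inequality \cite{Lo} states that $|j(z)-j(0)|^\alpha\le C|\nabla j(z)|$ near $0$, for some $\alpha\in(0,1)$ and $C>0$. Hence $J(\mf u^n)=J(\mf u)$ for large $n$, a contradiction.
\end{proof}

By Section \ref{sec:nonneg}, the set of nonnegative solutions with all groups nontrivial is nonempty. Lemma \ref{lem:sard} therefore completes the proofs of Theorems \ref{thm:main} and \ref{thm:plane}, and of Corollary \ref{cor:main}. We do not claim that the least energy solution is the local minimizer constructed above.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Lemma \ref{lem:sard} and the strong maximum principle, it suffices to show that the solution of Proposition \ref{prop:main} has no zero component. We use the variation from \cite[Section 4]{ST}, together with the uniform estimate ($a$).

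Suppose that $u_l\equiv0$ for some $l\in I_h$. Then $|I_h|\ge2$. For $i\in I_h\setminus\{l\}$, take $\phi=u_i$ in ($c$). By ($i$) and the equation for $u_i$, we have $\|u_i\|_l^2=\sum_j\int\beta_{ij}u_j^2u_i^2$. Using ($ii$) and ($a$), we obtain
\[
0\le\sum_{j=1}^d(\beta_{ij}-\beta_{lj})\int u_j^2u_i^2\le-\beta_h\delta_h|u_i|_4^4+\frac{A\omega_h}{2\theta}\|u_i\|_i^2.
\]
By ($b$), $\|\mf u_h\|^2\le2\beta_h|I_h|\sum_{i\in I_h}|u_i|_4^4$. Summing over $i$ and dividing by $\beta_h\sum_{i\in I_h}|u_i|_4^4>0$, we deduce from ($iii$) that
\[
\delta_h\le\frac{A\omega_h|I_h|}{\theta}\le\frac{A\gamma}{\theta}\delta_h=\frac{\delta_h}6.
\]
This is impossible, since $\delta_h>0$.
\end{proof}

\begin{remark}\label{rem:space}
If $\lambda_i>0$ and all $\beta_{ij}\ge0$, the condition of Corollary \ref{cor:main} also gives a least energy radial positive solution in $\R^3$. Indeed, apply Proposition \ref{prop:main} with $m=d$ in the balls $B_n(0)$, always with the same functions $\phi_h$. The solutions are bounded in $H^1(\R^3)$, and they are radial by the theorem of Troy recalled below. By ($b$), their components are bounded away from zero in $L^4$. The embedding $H^1_{\rm rad}(\R^3)\hookrightarrow L^4(\R^3)$ is compact, so a weak limit is a radial positive solution. For the same reason, Lemma \ref{lem:sard} holds in the radial class.
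\end{remark}

\section{Non existence results}\label{sec:nonex}

\subsection{Proof of Theorem \ref{thm:nonex}}
Let $\mf u$ be a positive solution. It is smooth up to the boundary. Troy's theorem \cite{Tr} states that positive classical solutions of $-\Delta u_i=f_i(\mf u)$ in a ball, with zero boundary values, $f_i\in C^1$ and $\partial_jf_i\ge0$ for $j\ne i$, are radial and radially decreasing. It applies in both cases.

Set $W=\sum_j\beta_{1j}u_j^2$, so that $-\Delta u_1=Wu_1$. Testing with $\phi^2/u_1$ for $\phi\in C_c^\infty(\Omega)$, and arguing by density, we get
\begin{equation}\label{W}
\int W\phi^2\le|\nabla\phi|_2^2\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}

\emph{Case} ($a$). Let $j\ge2$ and $v(r)=ru_j(r)$. Since $\beta_{1j}u_1^2\le W/2$, the equation for $u_j$, \eqref{W} and Hardy's inequality give
\[
\tfrac12|\nabla u_j|_2^2\le\beta_{jj}\int u_j^4\le4\beta_{jj}(\max v)^2|\nabla u_j|_2^2.
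\]
The function $v$ is nonnegative and concave on $[0,1]$, because $v''=r\Delta u_j\le0$. Hence $u_j(1/2)=2v(1/2)\ge\max v$, and so $u_j^2\ge1/(8\beta_{jj})$ in $B_{1/2}(0)$. In this ball we then have
\[
W>\frac18\sum_{j\ge2}\frac{\beta_{1j}}{\beta_{jj}}\ge4\pi^2=\mu_1(B_{1/2}(0)),
\]
which contradicts \eqref{W}.

\emph{Case} ($b$). Let $R^2=u_1(0)^2+u_2(0)^2$. The second equation at the origin gives $R^2\ge\lambda_2>1$. From $-\Delta u_i\le R^2u_i(0)$ we get $u_i(r)\ge u_i(0)(1-R^2r^2/4)$. Hence $W\ge\beta R^2/2$ in $B_{1/R}(0)$. Taking $\phi=\min\{1,-\log|x|/\log R\}$ in \eqref{W}, we find $\beta\pi/2\le2\pi/\log R$. Thus $\lambda_2\le R^2\le e^{8/\beta}$, contrary to the assumption. \qed

\subsection{Proof of Theorem \ref{thm:nehari}}
Write $n=d-2$ and $\mf u=(u_1,u_2,v_1,\dots,v_n)$. Let $\|\cdot\|$ be the common norm, and $S:=\inf_{\phi\neq0}\|\phi\|^2/|\phi|_4^2$. Since $C_*d^{-4/N}\le1/2$, taking $C_*$ large forces $n$ to be large. We show that $4c\le S^2/\beta$, while $4J>S^2/\beta$ at every point of $\Ncal$. Recall that $4J$ is the sum of the squared norms of the components on $\Ncal$.

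\emph{Step 1: $4c\le S^2/\beta$.} Let $w$ achieve $S$, normalized by $\|w\|^2=|w|_4^4=S^2$. Fix $\alpha>0$ and an orthonormal sequence $(e_k)$ in $(H^1_0(\Omega),\|\cdot\|)$, and put $z_k=w+\sqrt\alpha\,Se_k$. Then $z_k\to w$ in $L^4$ and $\|z_k\|^2\to(1+\alpha)S^2$. For $\tau,s>0$, the vector given by
\[
u_1=u_2=\sqrt{\tau/(2\beta)}\,z_k,\qquad v_1=\dots=v_n=\sqrt s\,w
\]
belongs to $\Ncal$ if and only if
\[
\tau|z_k|_4^4+n\beta s\int z_k^2w^2=\|z_k\|^2,\qquad\tau\int z_k^2w^2-\ell sS^2=S^2,
\]
where $\ell:=n(n-1)-1>0$. As $k\to\infty$, this linear system tends, after division by $S^2$, to
\[
\tau+n\beta s=1+\alpha,\qquad\tau-\ell s=1.
\]
The limit system has the unique solution $s=\alpha/(\ell+n\beta)>0$, $\tau=1+\ell s$. So for large $k$ there are positive solutions converging to this one, and therefore
\[
4c\le\frac{\tau(1+\alpha)S^2}{\beta}+nsS^2.
\]
Letting $\alpha\to0$ proves the claim.

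\emph{Step 2: $4J>S^2/\beta$ on $\Ncal$.} Suppose that $\mf u\in\Ncal$ and $4J(\mf u)\le S^2/\beta$. Then $\beta(|u_1|_4^2+|u_2|_4^2)\le S$, and the Nehari identity for $v_j$ gives
\begin{equation}\label{vj}
\|v_j\|^2+n\sum_{k\ne j}\int v_j^2v_k^2\le|v_j|_4^4+S|v_j|_4^2.
\end{equation}
As $\|v_j\|^2\ge S|v_j|_4^2$, it follows that for $j\ne k$
\[
n\int v_j^2v_k^2\le\min\{|v_j|_4^4,|v_k|_4^4\}\le|v_j|_4^2|v_k|_4^2.
\]
The functions $\hat v_j=v_j/|v_j|_4$ thus satisfy $\int(\sum_j\hat v_j^2)^2\le2n$, whence $\sum_j|\hat v_j|_2^2\le(2n|\Omega|)^{1/2}$. So at least $n/2$ indices $j$ have $|\hat v_j|_2^2\le2(2|\Omega|/n)^{1/2}$. For these indices, the Gagliardo--Nirenberg inequality $|\phi|_4^4\le C|\nabla\phi|_2^N|\phi|_2^{4-N}$ yields
\[
\|\hat v_j\|^4\ge c_0\,n^{4/N-1},\qquad c_0=c_0(\Omega,\lambda)>0.
\]
In particular $\|\hat v_j\|^2\ge2S$, if $n$ is large. By \eqref{vj}, $|v_j|_4^2\ge\|\hat v_j\|^2-S\ge\frac12\|\hat v_j\|^2$, and so $\|v_j\|^2\ge\frac12\|\hat v_j\|^4$. Summing over these indices,
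\[
\frac{c_0}4n^{4/N}\le4J(\mf u)\le\frac{S^2}\beta\le\frac{S^2}{C_*}(n+2)^{4/N}.
\]
This is false if $C_*$ is large enough. \qed

\end{document}
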